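\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\COL}{Col}
\DeclareMathOperator{\ROW}{Row}

\begin{document}

\title{A Short Proof of Norming for Discrete Crossed Products}
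\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L05, 46L40. Secondary: 46L07, 46L55}
\keywords{$C^*$-algebras, crossed products, norming, cyclic representations, pseudo-expectations}

\begin{abstract}
Let a discrete group $G$ act on a unital $C^*$-algebra $\A$. Pitts, Smith, and Zarikian proved, by two different methods, that $\A$ norms $\A \rtimes_r G$ if the action is essentially free on the spectrum or residually properly outer. We obtain both theorems from one short argument based on Schur's lemma. With one further lemma, the argument shows that $\A \subseteq \A \rtimes_r G$ is norming whenever it has a unique conditional expectation. In particular, a unique pseudo-expectation suffices even if $\A$ is neither separable nor simple, which answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

Pop, Sinclair, and Smith \cite{PSS} call an inclusion $\A \subseteq \B$ of $C^*$-algebras \textbf{norming} if
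\[
    \|X\| = \sup\{\|RXC\| : R \in \Ball(\ROW_n(\A)), ~ C \in \Ball(\COL_n(\A))\}
\]
for every $n$ and every $X \in M_n(\B)$. Pitts used this property to prove automatic complete boundedness of isomorphisms \cite{Pitts2008}, and established it for regular MASA inclusions whose pseudo-expectation is faithful \cite[Theorem 8.2]{Pitts2017}. For an action of a discrete group $G$ on a unital $C^*$-algebra $\A$, the main results of Pitts, Smith, and Zarikian \cite{PSZ} say that $\A$ norms $\A \rtimes_r G$ in each of the following cases:
\begin{enumerate}
\item $G \curvearrowright \widehat{\A}$ is essentially free \cite[Theorem 3.2.5]{PSZ};
\item $G \curvearrowright \A$ is residually properly outer \cite[Theorem 3.3.6]{PSZ}.
\end{enumerate}
They deduce that a unique pseudo-expectation implies norming when $\A$ is separable or simple, and ask whether this holds for every $\A$ \cite[Question 1]{PSZ}.

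Their proof of (1) passes through unique extensions of pure states, pseudo-expectations, and a maximal disjoint family of GNS representations. Their proof of (2) splits $\A^{**}$ into types. On the type I$_n$ summands it uses an approximation argument and a theorem of Cameron and Smith on von Neumann crossed products \cite[Theorem 5.1]{CS}, and on the others it uses a norming theorem for finitely generated modules from \cite{PSS}. The separable case also relies on a theorem of Kwa\'sniewski and Meyer \cite[Theorem 5.5]{KM}.

In this note, we prove (1) and (2) together, without any of these tools. The norm of $X$ can be tested on finitely supported vectors in the regular representations induced from irreducible representations $\pi$ of $\A$. On the vectors supported in a given finite set, $\A$ acts by a direct sum of translates of $\pi$. Such a sum is cyclic as long as no multiplicity exceeds $\dim\pi$, and a cyclic vector produces $R$ and $C$. So it is enough to have a dense set of $[\pi]$ whose stabilizer has order at most $\dim \pi$ (Theorem~\ref{main}), and both (1) and (2) provide one at once. Section~\ref{dependent}, which is not needed for (1) and (2), derives the statements about pseudo-expectations and answers \cite[Question 1]{PSZ} affirmatively.

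Several ingredients come from earlier work. The passage from a cyclic vector to rows and columns is the idea behind \cite[Theorem 2.1]{Smith} and \cite[Theorem 2.7]{PSS}. Sums of pairwise inequivalent translates of $\pi$ are used in \cite[Lemma 3.2.4]{PSZ}. Compression to a finite subset of $G$ occurs in \cite[Lemma 3.3.5]{PSZ}, where it is traced to a remark of Pop and Smith. The simplification comes from doing the compression in one irreducible representation at a time and allowing multiplicity.

\section{Preliminaries}

\subsection{Standing Assumptions and Notation}

Throughout, $\A$ is a unital $C^*$-algebra and $\alpha: G \to \Aut(\A)$ is an action of a discrete group. No separability or countability is assumed. Representations of $\A$ are unital, and are applied to matrices entrywise. We write $\ROW_n(\A)$ and $\COL_n(\A)$ for the $1 \times n$ and $n \times 1$ matrices over $\A$, and $\Ball$ for the closed unit ball.

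The \textbf{spectrum} $\widehat{\A}$ is the space of unitary equivalence classes of irreducible representations, with the Jacobson topology. Thus $D \subseteq \widehat{\A}$ is dense exactly when $\bigoplus_{[\pi] \in D} \pi$ is faithful. The group acts on $\widehat{\A}$ by $g \cdot [\pi] = [\pi \circ \alpha_g^{-1}]$, and $G_\pi$ denotes the stabilizer of $[\pi]$. We regard $|G_\pi|$ and $\dim \pi$ as elements of $\bbN \cup \{\infty\}$, without distinguishing between infinite cardinals.

\subsection{Discrete Crossed Products}

We view $G$ as a group of unitaries in $\A \rtimes_r G$, so that $gag^{-1} = \alpha_g(a)$. A representation $\pi:\A \to B(\Hil)$ induces the \textbf{regular representation} $\tilde\pi$ of $\A \rtimes_r G$ on $\ell^2(G,\Hil)$, given by
\[
    (\tilde\pi(a)\xi)(s) = \pi(\alpha_s^{-1}(a))\xi(s), \qquad (\tilde\pi(g)\xi)(s) = \xi(g^{-1}s).
\]
It is part of the construction of $\A \rtimes_r G$ that $\tilde\pi$ is faithful whenever $\pi$ is \cite[Section 4.1]{BO}. Since $\pi \mapsto \tilde\pi$ respects direct sums, every dense set $D \subseteq \widehat{\A}$ satisfies
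\begin{equation} \label{norm}
    \|X\| = \sup_{[\pi] \in D} \|\tilde\pi(X)\|, \qquad X \in M_n(\A \rtimes_r G).
\end{equation}

We use the dynamical terminology of \cite{PSZ}.

\begin{definition}
\begin{enumerate}
\item The action $G \curvearrowright \widehat{\A}$ is \textbf{essentially free} if the points with trivial stabilizer are dense.
\item An automorphism $\beta$ of $\A$ is \textbf{properly outer} \cite{Elliott} if $\|\beta|_{\J} - \Ad(u)\| = 2$ whenever $\J$ is a non-zero $\beta$-invariant ideal and $u$ is a unitary multiplier of $\J$. It is \textbf{residually properly outer} if it induces a properly outer automorphism of $\A/\J$ for each $\beta$-invariant ideal $\J \neq \A$.
\item An element $x \in \A$ is \textbf{dependent} for $\beta$ \cite{Kallman} if $\beta(a)x = xa$ for all $a \in \A$. We say that $\beta$ has \textbf{no dependent elements} if this forces $x = 0$.
\end{enumerate}
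The action $G \curvearrowright \A$ has one of the properties in (2) or (3) if $\alpha_g$ has it for every $g \neq e$.
\end{definition}

\subsection{The Spectrum}

The following standard facts are used only in Section~\ref{dependent}.

\begin{theorem} \label{spectrum}
Let $\B$ be a $C^*$-algebra, possibly non-unital, and let $k \in \bbN$.
\begin{enumerate}
\item[i.] The map $\J \mapsto \{[\pi] : \pi(\J) \neq 0\}$ is a bijection from the closed ideals of $\B$ onto the open subsets of $\widehat{\B}$, and restriction identifies this open set with $\widehat{\J}$ \cite[Section 3.2]{Dixmier}.
\item[ii.] The set $\{[\pi] : \dim\pi \leq k\}$ is closed in $\widehat{\B}$ \cite[3.6.3]{Dixmier}.
\item[iii.] $\widehat{\B}$ is a Baire space \cite[3.4.13]{Dixmier}.
\item[iv.] If all irreducible representations of $\B$ have dimension $k$, then $\widehat{\B}$ is locally compact Hausdorff and is covered by open sets $U$ whose ideals are isomorphic to $C_0(U,\bbM_k)$, the points of $U$ acting by evaluation \cite[Theorem 3.2]{Fell}.
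\end{enumerate}
\end{theorem}

\section{Main Results}

\subsection{Cyclic Representations}

We start with two well-known facts, and include their proofs.

\begin{lemma} \label{cyclic}
Let $\pi_i:\A \to B(\Hil_i)$, $1 \leq i \leq m$, be irreducible representations. Suppose that for each $i$, at most $\dim \pi_i$ of them are equivalent to $\pi_i$. Then $\rho = \pi_1 \oplus \dots \oplus \pi_m$ has a cyclic vector.
\end{lemma}

\begin{proof}
We may assume that any two of the $\pi_i$ are equal or inequivalent. The hypothesis lets us choose unit vectors $\eta_i \in \Hil_i$ such that $\eta_i \perp \eta_j$ whenever $i \neq j$ and $\pi_i = \pi_j$. Let $\eta = (\eta_1,\dots,\eta_m)$, and let $P = (P_{ij}) \in \rho(\A)'$ be the projection onto $(\rho(\A)\eta)^\perp$. By Schur's lemma, $P_{ij}$ is a scalar if $\pi_i = \pi_j$, and is zero otherwise. Hence
\[
    0 = \langle P\eta, \eta \rangle = \sum_{i,j} \langle P_{ij}\eta_j, \eta_i \rangle = \sum_i P_{ii}.
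\]
Since $P \geq 0$, every $P_{ii}$ vanishes, and therefore $P = 0$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem 2.7]{PSS}}] \label{columns}
If $\rho:\A \to B(\K)$ has a cyclic vector $\eta$, then
\[
    \{\rho(C)\zeta : C \in \Ball(\COL_n(\A)), ~ \zeta \in \Ball(\K)\}
\]
is dense in $\Ball(\K^n)$.
\end{lemma}

\begin{proof}
The vectors $\xi = \rho(T)\eta$ with $T \in \COL_n(\A)$ and $\|\xi\| < 1$ are dense in $\Ball(\K^n)$. Given such a vector and $\delta > 0$, put
\[
    h = (T^*T + \delta 1)^{1/2} \in \A, \qquad C = Th^{-1}, \qquad \zeta = \rho(h)\eta.
\]
Then $C^*C \leq 1$ and $\rho(C)\zeta = \xi$. Also $\|\zeta\|^2 = \|\xi\|^2 + \delta\|\eta\|^2$, which is at most $1$ for small $\delta$.
\end{proof}

\subsection{Small Stabilizers imply Norming}

\begin{theorem} \label{main}
If $D = \{[\pi] \in \widehat{\A} : |G_\pi| \leq \dim\pi\}$ is dense in $\widehat{\A}$, then $\A$ norms $\A \rtimes_r G$.
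\end{theorem}

\begin{proof}
Let $X \in M_n(\A \rtimes_r G)$ and $r < \|X\|$. By \eqref{norm}, $\|\tilde\pi(X)\| > r$ for some $\pi:\A \to B(\Hil)$ with $[\pi] \in D$. Finitely supported vectors are dense in $\ell^2(G,\Hil)$, so there is a finite set $F \subseteq G$ such that, with $\K = \ell^2(F,\Hil)$,
\[
    |\langle \tilde\pi(X)\xi_1, \xi_2 \rangle| > r \quad \text{for some } \xi_1, \xi_2 \in \Ball(\K^n).
\]
The subspace $\K$ is invariant under $\tilde\pi(\A)$, and $\A$ acts on it by $\bigoplus_{s \in F} \pi \circ \alpha_s^{-1}$. The summands indexed by $s$ and $t$ are equivalent exactly when $t \in sG_\pi$. Since $|G_\pi| \leq \dim\pi$, this representation is cyclic by Lemma~\ref{cyclic}. By Lemma~\ref{columns}, we may therefore assume that $\xi_i = \tilde\pi(C_i)\zeta_i$, where $C_i \in \Ball(\COL_n(\A))$ and $\zeta_i \in \Ball(\K)$. Then $C_2^* \in \Ball(\ROW_n(\A))$ and
\[
    \|C_2^*XC_1\| \geq |\langle \tilde\pi(C_2^*XC_1)\zeta_1, \zeta_2 \rangle| = |\langle \tilde\pi(X)\xi_1, \xi_2 \rangle| > r. \qedhere
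\]
\end{proof}

The set $D$ contains every point with trivial stabilizer and every point of infinite dimension. This gives both main theorems of \cite{PSZ}.

\begin{corollary}[{\cite[Theorems 3.2.5 and 3.3.6]{PSZ}}] \label{both}
If $G \curvearrowright \widehat{\A}$ is essentially free, or if $G \curvearrowright \A$ is residually properly outer, then $\A$ norms $\A \rtimes_r G$.
\end{corollary}

\begin{proof}
In the first case, $D$ is dense by definition. In the second, let $\pi:\A \to \bbM_k$ be irreducible, hence onto, and let $g \in G_\pi$. Then $\pi \circ \alpha_g = \Ad(u) \circ \pi$ for a unitary $u \in \bbM_k$. So $\ker\pi$ is $\alpha_g$-invariant, and $\alpha_g$ induces an inner automorphism of $\A/\ker\pi \cong \bbM_k$. This forces $g = e$. Thus every finite-dimensional point has trivial stabilizer, and $D = \widehat{\A}$.
\end{proof}

The same proof covers outer actions on simple algebras \cite[Corollary 3.3.7]{PSZ}, since there $\ker \pi = 0$.

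\subsection{A Unique Conditional Expectation implies Norming} \label{dependent}

To apply Theorem~\ref{main}, one only has to control fixed points of finite dimension. The next lemma does so. For homogeneous $\A$ it is \cite[Corollary 3.2.11]{PSZ}, which is proved by choosing implementing unitaries continuously. We use an average over matrix units instead.

\begin{lemma} \label{nowhere}
If $\beta \in \Aut(\A)$ has no dependent elements, then for each $k \in \bbN$ the set
\[
    S = \{[\pi] \in \widehat{\A} : \dim\pi = k, ~ [\pi \circ \beta] = [\pi]\}
\]
is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that $\overline{S}$ contains a non-empty open set $V$. By Theorem~\ref{spectrum} (ii), the points of $V$ have dimension at most $k$, and those of dimension exactly $k$ form an open set. This set is non-empty, because $V$ meets $S$. By Theorem~\ref{spectrum} (i) and (iv), it contains a non-empty open set $U$ whose ideal $\J \subseteq \A$ can be identified with $C_0(U,\bbM_k)$. Note that $S \cap U$ is dense in $U$.

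For $t \in S \cap U$, let $\pi_t:\A \to \bbM_k$ be the representation extending evaluation at $t$, and choose any unitary $u_t$ with $\pi_t \circ \beta = \Ad(u_t) \circ \pi_t$. Fix $t_0 \in S \cap U$, a function $f \in C_0(U)$ with $f(t_0) = 1$, and $b \in \A$ with $\pi_{t_0}(b) = u_{t_0}$. Using the matrix units $e_{ij}$ of $\bbM_k$, define
\[
    x = \sum_{i=1}^k \beta(fe_{i1})\, b\, (fe_{1i}) \in \J.
\]
For $t \in S \cap U$,
\[
    \pi_t(x) = f(t)^2 u_t \sum_{i=1}^k e_{i1}u_t^*\pi_t(b)e_{1i} = f(t)^2\,(u_t^*\pi_t(b))_{11}\, u_t.
\]
Thus $\pi_{t_0}(x) = u_{t_0}$, so $x \neq 0$. Moreover, each $\pi_t(x)$ is a scalar multiple of $u_t$. Hence for every $a \in \A$, the continuous function $\beta(a)x - xa \in \J$ vanishes on $S \cap U$, and so is zero. Therefore $x$ is a non-zero dependent element, a contradiction.
\end{proof}

\begin{theorem} \label{nodep}
If $G \curvearrowright \A$ has no dependent elements, then $\A$ norms $\A \rtimes_r G$.
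\end{theorem}

\begin{proof}
Any matrix over $\A \rtimes_r G$ has its entries in $\A \rtimes_r H \subseteq \A \rtimes_r G$ for some countable subgroup $H$, so we may assume that $G$ is countable. By Lemma~\ref{nowhere}, the finite-dimensional points of $\widehat{\A}$ with non-trivial stabilizer form a countable union of nowhere dense sets. The complement is dense by Theorem~\ref{spectrum} (iii), and Theorem~\ref{main} applies.
\end{proof}

A \textbf{pseudo-expectation} for $\A \subseteq \B$ is a unital completely positive map from $\B$ to the injective envelope $I(\A) \supseteq \A$ which fixes $\A$ pointwise \cite{Pitts2017}. All we need about this notion is that every conditional expectation onto $\A$ is a pseudo-expectation. The next result contains \cite[Corollary 3.2.6 and Theorem 3.2.12]{PSZ}, and answers \cite[Question 1]{PSZ}.

\begin{corollary} \label{unique}
If $\A \subseteq \A \rtimes_r G$ has a unique conditional expectation, and in particular if it has a unique pseudo-expectation, then it is norming.
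\end{corollary}

\begin{proof}
By Theorem~\ref{nodep}, it suffices to show that there are no dependent elements. This implication is due to Zarikian \cite[Theorem 3.2]{Zarikian2019}, and can be checked as follows. Let $\bbE$ be the canonical conditional expectation, which annihilates $\A g$ for $g \neq e$. Let $x$ be dependent for $\alpha_g$, where $g \neq e$. Then $c = g^{-1}x$ commutes with $\A$, $\bbE(c) = 0$, and $c^*c = x^*x$ is central in $\A$. So for each scalar $\lambda$ of modulus one,
\[
    y \mapsto (1 + x^*x)^{-1}\,\bbE\big((1 + \lambda c)^* y (1 + \lambda c)\big)
\]
is a conditional expectation onto $\A$, and must equal $\bbE$. Evaluating at $y = c$ gives $\lambda\bbE(c^2) + \overline{\lambda}x^*x = 0$. Taking $\lambda = 1$ and $\lambda = i$, we get $x = 0$.
\end{proof}

\begin{remark}
In \cite{PSZ}, essential freeness is also stated in an equivalent form, the \textbf{almost extension property}: a weak-$*$ dense set of pure states $\phi$ of $\A$ extend uniquely to states of $\A \rtimes_r G$. Corollary~\ref{unique} covers this form directly. Any conditional expectation $E$ satisfies $\phi \circ E = \phi \circ \bbE$ for all such $\phi$, so $E = \bbE$.
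\end{remark}

\section{Concluding Remarks and Open Questions}

Theorem~\ref{main} places no condition on the action when the infinite-dimensional irreducible representations of $\A$ separate its points. In general, some condition is needed. For example, $\bbC$ does not norm $\bbM_2$: the matrix $X = (e_{ij}) \in M_2(\bbM_2)$ has norm $2$, while $\|RXC\| \leq 1$ for scalar contractions $R$ and $C$. Hence $\bbC$ does not norm $\bbC \rtimes_r S_3 \cong \bbC \oplus \bbC \oplus \bbM_2$. On the other hand, the hypothesis of Theorem~\ref{main} is not necessary, because $\bbC$ norms the commutative algebra $\bbC \rtimes_r G$ for every abelian group $G$.

\begin{question}
Can norming of $\A \subseteq \A \rtimes_r G$ be characterized in terms of the projective representations of the stabilizers of finite-dimensional points of $\widehat{\A}$?
\end{question}

Our argument depends on the form of the regular representation. It does not address whether a faithful unique pseudo-expectation implies norming for arbitrary separable inclusions \cite[Section 7.1, Question 9]{PZ}; see \cite{Zarikian2026} for recent work motivated by the relation between these two properties.

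\end{document}
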